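\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\mbf}{\mathbf}
\newcommand{\mbb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\Capv}{\mathrm{Cap}}
\newcommand{\Ver}{\mathrm{Vertex}}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Rationality of the capped vertex via abelianisation]{Rationality of the capped vertex function for Nakajima quiver varieties via abelianisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
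We give a short proof that the $K$-theoretic capped vertex function of a Nakajima quiver variety is rational in the K\"ahler variables, for any quiver, any generic stability condition and any descendent. The localised $K$-theory of the variety is embedded in a finite-dimensional quotient of a Laurent polynomial ring, where the capped vertex is computed by a terminating hypergeometric recursion. The proof needs no stable envelopes, $R$-matrices, qKZ equations or large framing vanishing, and it gives an explicit list of the possible poles.
\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

Counting quasimaps to a Nakajima quiver variety in equivariant $K$-theory produces generating series which solve the difference equations of quantum loop algebras and encode the Bethe ansatz \cite{O15,OS22,AO17,PSZ20}. Two of these series take a descendent as input. The bare vertex is an explicit basic hypergeometric series. The capped vertex counts relative quasimaps and is harder to compute, but it is a rational function of the K\"ahler variables.

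In cohomology, and for the Hilbert scheme of points in $\mbb{C}^2$, this rationality is due to Pandharipande and Pixton \cite{PP13}. In $K$-theory it is due to Smirnov \cite{S16} for the Jordan quiver, and the general case is the main theorem of Zhu \cite{Z24}. Closed formulas in special cases appear in \cite{AS24,AD24}.

Here we prove Zhu's theorem by a direct argument, which uses only properness and virtual localisation from the theory of quasimaps.

\subsection{The capped vertex and its poles}
Let $X=M_{\bm{\theta},0}(\mbf{v},\mbf{w})$ be a quiver variety with generic $\bm\theta$, and let $C$ be the Cartan matrix of the quiver. As in \cite{Z24}, $q$ is the weight of the symplectic form and $p$ is the weight of the rotation of $\mbb{P}^1$. A descendent $\tau$ is a symmetric Laurent polynomial in the Chern roots of the tautological bundles. Its capped vertex is
\[
\Capv^{(\tau)}(z)=\sum_{\mbf{d}}z^{\mbf{d}}\,\hat{\ev}_{p_2,*}\big(\QM^{\mbf{d}}_{\text{rel }p_2},\ \hat{\mc{O}}_{vir}\otimes\tau(\mc{V}|_{p_1})\big).
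\]

\begin{thm}[See Theorem \ref{main}]
For every $\tau$, the series $\Capv^{(\tau)}(z)$ is the expansion of a rational function of $z$ with values in localised $K$-theory. Its denominator can be taken to be a product of factors
\begin{equation}\label{poles}
1-p^k(-q^{1/2})^{\beta\cdot(\mbf{w}-C(\mbf{v}-\beta))}z^{\pm\beta},\qquad 0\leq\beta\leq\mbf{v},\quad\beta\neq0,\quad k\geq0.
\end{equation}
\end{thm}

The first assertion is the main theorem of \cite{Z24}. The rationality of the quantum difference operators is a step in the proof given there. For us it is a consequence.

\begin{prop}[See Proposition \ref{qde}]
The quantum difference operators $\mbf{M}_{\mc{L}}(z)$ are rational in $z$.
\end{prop}

\subsection{Strategy of the proof}
The proofs in \cite{S16,Z24} enlarge the framing until the capped vertex has no quantum corrections \cite[Theorem 7.5.23]{O15}, and return to the original framing through a fusion operator. For a general quiver this takes stable envelopes, the qKZ equation and the factorisation of $R$-matrices over walls. Descendents with negative exponents also need the results of \cite{OS22}. The recent preprint \cite{WC26}, which we know only in part, likewise passes to a large framing.

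We keep the framing fixed and treat all descendents at once, in three steps.
\begin{enumerate}
\item For a Laurent polynomial $f$ we write down a hypergeometric series $V(f)$ with values in a finite-dimensional algebra $A$. It factors as $\Phi\,\widehat V(f)$, where $\Phi$ does not depend on $f$. A contiguity relation reduces $\widehat V(f)$ to finitely many constants, so $\widehat V(f)$ is rational.
\item We construct an injection $\iota:K_T(X)_{loc}\to A$ which, up to a scalar, sends the bare vertex of $\tau$ to $V(\tau\Delta)$. Here $\Delta$ is an explicit Laurent polynomial.
\item The bare vertex also factors, as $\Psi^{-1}\Capv^{(\tau)}$. In both factorisations the first factor is regular at $p=0$ and equals $1$ at $p=\infty$, while the coefficients of the second are Laurent polynomials in $p$. This forces $\iota\,\Capv^{(\tau)}$ to be $\widehat V(\tau\Delta)$, up to the same scalar.
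\end{enumerate}

Several of these ideas are borrowed. The abelian form of the bare vertex comes from \cite{AFO18}. Zhou \cite{Zh21} used abelian difference relations to describe the module of bare vertices when the fixed points are isolated. Reduction to the lattice points of a zonotope goes back to Dahmen and Micchelli \cite{DM88} and underlies the windows of \cite{SV17,HS20}. Aganagic and Okounkov \cite{AO17} absorb the Koszul complex of the moment map into the descendent and bound its weights; Proposition \ref{abelian}(2) is an abelian counterpart of their theorem. The map $\iota$ is an elementary form of dimensional reduction to the tripled quiver (compare \cite{COZZ25}), and its construction uses a simple case of the stratifications of \cite{HL20}. Step (3) is the uniqueness of Birkhoff factorisation, familiar from mirror theorems \cite{CG07} and from the rigidity arguments of \cite{O15}.

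\subsection{Outline of the paper}
Sections two and three fix the notation and state the standard facts that we use about quiver varieties and quasimaps. Sections four, five and six carry out the three steps in order.

\section{\textbf{Quiver varieties and their $K$-theory}}

\subsection{Definition}
Fix a finite quiver $(I,E)$, possibly with loops and multiple edges, and put $C_{ij}=2\delta_{ij}-\#\{i\to j\}-\#\{j\to i\}$. For spaces $V_i,W_i$ with dimension vectors $\mbf{v}\neq0$ and $\mbf{w}$, set
\[
M=\bigoplus_{e:i\to j}t_e^{-1}\Hom(V_i,V_j)\oplus\bigoplus_{i\in I}\Hom(W_i,V_i),\qquad R=M\oplus q^{-1}M^*.
\]
These are representations of $G\times T$, where $G=\prod_iGL(V_i)$, and the coordinates of the torus $T$ are $q$, the $t_e$ and the weights of the $W_i$. We identify $\mf{g}^*$ with $\mf{g}$ and write $Z=\mu^{-1}(0)$ for the zero scheme of the moment map $\mu:R\to q^{-1}\mf{g}$.

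Following \cite{CB01}, we view $r\in R$ as a representation of the doubled quiver with an extra vertex $\infty$ of dimension one. Given $\bm\theta\in\mbb{Q}^I$, put $\theta_\infty=-\bm\theta\cdot\mbf{v}$ and $\theta(U)=\sum_{i\in I\cup\{\infty\}}\theta_i\dim U_i$. Then $r$ is semistable if $\theta(U)\geq0$ for all proper nonzero subrepresentations $U$, and stable if all these inequalities are strict \cite{K94}.

We assume only that every semistable point of $Z$ is stable, which holds for generic $\bm\theta$ in the sense of \cite{Na94}. The quiver variety is the smooth variety $X=Z^s/G$. Rescaling $\bm\theta$ by a positive number, or perturbing it slightly, does not change $Z^s$, and hence changes neither $X$ nor its quasimaps. So we may assume:
\begin{equation}\label{generic}
\begin{gathered}
\text{the numbers }\bm\theta\cdot\beta,\text{ for }0\leq\beta\leq\mbf{v}\text{ or }-\mbf{v}\leq\beta\leq0,\\
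\text{are distinct and lie in }(-\tfrac12,\tfrac12).
\end{gathered}
\end{equation}
Then $X$ is closed in the smooth variety $Y=R^s/G$, which is projective over $R/\!/G$. Since $T$ contains the dilations of $R$, both $Y^T$ and $X^T$ are proper.

\subsection{Elementary cocharacters}
Let $x_1,\dots,x_\ell$ be the coordinates on the diagonal torus of $G$, and let $\mf{S}$ be the Weyl group. A cocharacter $d\in\mbb{Z}^\ell$ has a degree $\deg d\in\mbb{Z}^I$, obtained by summing its entries at each vertex. We write $z^d=z^{\deg d}$ and $\theta(d)=\bm\theta\cdot\deg d$.

For a monomial $u$ in $x$ and the coordinates of $T$, let $\bar u\in\mbb{Z}^\ell$ be its exponent in $x$, and put $\langle u,d\rangle=\bar u\cdot d$. Superscripts, as in $R^{d\geq0}$, select weight spaces by the sign of this pairing. Let $P_d\subset G$ be the parabolic subgroup with Lie algebra $\mf{g}^{d\geq0}$.

\begin{defn}
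A cocharacter $\lambda$ is \textbf{elementary} if $\lambda=\pm1_J$, where $1_J$ is the indicator vector of a nonempty set $J\subset\{1,\dots,\ell\}$. It is \textbf{positive} or \textbf{negative} according to the sign of $\theta(\lambda)$.
\end{defn}

The letter $\lambda$ always denotes an elementary cocharacter. The space $R^{\lambda\geq0}$ consists of the representations which preserve a certain subspace $U$. For $\lambda=1_J$ this is spanned by the basis vectors in $J$, and for $\lambda=-1_J$ by the other basis vectors and the line at $\infty$. In both cases $\theta(U)=\theta(\lambda)$. Up to the action of $G$, every proper nonzero subrepresentation arises in this way.

Every cocharacter can be written as
\[
d=\sum_{k\geq1}1_{\{a:\,d_a\geq k\}}+\sum_{k\geq1}\big(-1_{\{a:\,d_a\leq-k\}}\big),
\]
and we call the nonzero summands the \textbf{layers} of $d$. Up to a character of $T$, each weight $u$ of $R$ or $\mf{g}$ is $x_a^{\pm1}$ or $x_a/x_b$. For such $u$,
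\begin{equation}\label{layers}
\langle u,\lambda\rangle\in\{0,\ \mathrm{sign}\langle u,d\rangle\}\qquad\text{for every layer }\lambda\text{ of }d.
\end{equation}

\subsection{Localised $K$-theory}
Let $\mbb{F}$ be the fraction field of $K_T(pt)[q^{1/2}]$, and put
\[
K=K_T(X)_{loc}=K_T(X)\otimes_{K_T(pt)}\mbb{F},\qquad\mc{P}=\mbb{F}[x_1^{\pm1},\dots,x_\ell^{\pm1}].
\]
Elements of $\mc{P}^{\mf{S}}$ define tautological classes on $X$ and $Y$. Euler characteristics are defined by localisation. The Euler class $\eu$ is multiplicative, with $\eu(u)=1-u^{-1}$ for a weight $u$.

The next lemma is Nakajima's decomposition of the diagonal \cite[\S6]{Na98}. We recall the argument, which applies to any generic $\bm\theta$.

\begin{lem}\label{diagonal}
There are finitely many $f_j,g_j\in\mc{P}^{\mf{S}}$ such that $\alpha=\sum_jf_j\,\chi(X,g_j\alpha)$ for all $\alpha\in K$. In particular, $K$ is spanned by finitely many tautological classes.
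\end{lem}
\begin{proof}
For $r_1,r_2\in Z^s$, with underlying spaces $V^1,V^2$, consider the complex
\[
\bigoplus_i\Hom(V_i^1,V_i^2)\longrightarrow R(V^1,V^2)\longrightarrow q^{-1}\bigoplus_i\Hom(V_i^1,V_i^2).
\]
The middle term is $R$ with $V^1$ in the sources and $V^2$ in the targets. The first map is $\xi\mapsto r_2\xi-\xi r_1$, with $\xi$ extended by zero to $\infty$. The second is the symplectic transpose of the first map for $(r_2,r_1)$.

A nonzero homomorphism between stable representations is invertible, so it cannot vanish at $\infty$. Hence the first map is injective, the second is surjective, and the cohomology is a vector bundle $\mc{E}$ of rank $\dim X$ on $X\times X$. Let $\xi_\infty$ be $1$ at $\infty$ and $0$ elsewhere. Then $r_2\xi_\infty-\xi_\infty r_1$ is an invariant section of $\mc{E}$. Its zero scheme is the locus where some homomorphism $r_1\to r_2$ equals $1$ at $\infty$, which is the diagonal. So the diagonal has class $\eu(\mc{E})$, and this is of the form $\sum_jf_j\boxtimes g_j$. Apply this correspondence to $\alpha$.
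\end{proof}

We also use the Weyl character formula in the following form. The direct image along the proper map $G\times_{P_d}R^{d\geq0}\to R$ sends $g\in\mc{P}^{\mf{S}_d}$, where $\mf{S}_d$ is the stabiliser of $d$, to
\begin{equation}\label{induction}
\Ind_d(g)=\sum_{\varsigma\in\mf{S}/\mf{S}_d}\varsigma\Big(g\,\frac{\eu(R^{d<0})}{\eu(\mf{g}^{d<0})}\Big)\in\mc{P}^{\mf{S}}.
\end{equation}

\section{\textbf{Vertex functions and capping operators}}

\subsection{Bare and capped vertex}
A quasimap from $\mbb{P}^1$ to $X$ consists of bundles $\mc{V}_i$ of ranks $v_i$ and a generically stable section of the associated bundle with fibre $Z$ \cite{CKM14}. Its degree is $\mbf{d}=(\deg\mc{V}_i)_{i\in I}$. The torus $\mbb{C}_p^*$ rotates $\mbb{P}^1$, fixes $p_1$ and $p_2$, and has tangent weight $p$ at $p_1$. We use the polarisation $T^{1/2}=M-\mf{g}$ of $TX=R-\mf{g}-q^{-1}\mf{g}$, and
\[
\hat{\mc{O}}_{vir}=\mc{O}_{vir}\otimes\Big(\mc{K}_{vir}\,\frac{\det\mc{T}^{1/2}|_{p_2}}{\det\mc{T}^{1/2}|_{p_1}}\Big)^{1/2},\qquad\mc{K}_{vir}=\det H^\bullet(\mc{T})^{-1},
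\]
where $\mc{T}$ and $\mc{T}^{1/2}$ are the induced virtual bundles on the domain. The series $\Capv^{(\tau)}$ was defined in the introduction. The bare vertex $\Ver^{(\tau)}$ is given by the same formula for $\QM_{\text{nonsing }p_2}$, with the direct image defined by $\mbb{C}_p^*$-localisation. Both have constant term $\tau\,\mc{K}_X^{1/2}$, where $\mc{K}_X^{1/2}=q^{\dim X/4}$ is a scalar.

If the bundles of a quasimap split with degrees $d\in\mbb{Z}^\ell$, its section takes values in $R^{d\geq0}$. By \eqref{layers} and stability, every layer of $d$ is positive. So all degrees, also for reducible domains, lie in the monoid generated by the degrees of the positive $\lambda$. The symbol $[[z]]$ refers to series over this monoid. Only finitely many of its elements have $\bm\theta\cdot\mbf{d}$ below a given bound.

\textbf{Remark.} These conventions lose no generality. The polarisations in \cite{Z24} have the form $T^{1/2}+\mc{G}-q^{-1}\mc{G}^\vee$. Such a change replaces $\Capv^{(\tau)}$ by $\mc{L}\,\Capv^{(\tau/\mc{L})}$, with $\mc{L}=\det\mc{G}$. Also, restriction from $\prod_iGL(W_i)$ to its maximal torus is injective in equivariant $K$-theory, and the factors \eqref{poles} do not involve the framing variables.

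\subsection{Properness and localisation}

\begin{defn}
A rational function of $p$, with values in a finite-dimensional $\mbb{F}$-vector space, is \textbf{small} if it is regular at $p=0$ and vanishes at $p=\infty$. A series in $z$ is small if its constant term is zero and all its coefficients are small.
\end{defn}

A small Laurent polynomial is zero. Operator series of the form $1+\text{small}$ form a group. We take the following three facts from \cite[\S\S6.4, 7.1, 7.2, 7.4]{O15}; for the third see also \cite[\S\S3.3, 3.4]{AFO18}.

\smallskip
\noindent\textbf{(Q1)} The map $\hat\ev_{p_2}$ is proper, so $\Capv^{(\tau)}\in K[p^{\pm1}][[z]]$.

\smallskip
\noindent\textbf{(Q2)} Localisation gives $\Capv^{(\tau)}=\Psi\,\Ver^{(\tau)}$, where the capping operator is
\[
\Psi(\alpha)=\alpha+\sum_{\mbf{d}\neq0}z^{\mbf{d}}\,\ev_{2,*}\Big(\QM^{\sim,\mbf{d}},\ \frac{\hat{\mc{O}}_{vir}\otimes\ev_1^*(\alpha\,\mc{K}_X^{-1/2})}{1-p\psi}\Big).
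\]
Here $\QM^\sim$ parametrises quasimaps from the chain of bubbles at $p_2$, and $\psi$ is the cotangent line at the point where the chain is attached. Only the denominator depends on $p$. In $T$-localised $K$-theory $\psi$ is annihilated by a polynomial with nonzero constant term, because on each fixed component a power of $\psi$ is a character times a unipotent class. Hence $\Psi-1$ is small.

\smallskip
\noindent\textbf{(Q3)} The $\mbb{C}_p^*$-fixed locus of $\QM_{\text{nonsing }p_2}$ is the disjoint union of the spaces
\[
F_d=(Z^s\cap R^{d\geq0})/P_d,\qquad d\in\mbb{Z}^\ell/\mf{S},
\]
and evaluation at $p_2$ is the natural map $F_d\to X$. The virtual structure sheaf of $F_d$ is the Koszul complex of $\mu:R^{d\geq0}\to q^{-1}\mf{g}^{d\geq0}$. The Chern roots of $\mc{V}$ are $x$ at $p_2$ and $xp^d=(x_ap^{d_a})_a$ at $p_1$. The virtual tangent space restricts to
\begin{equation}\label{Tvir}
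T_{vir}=\sum_{u\in TX}u\,\frac{1-p^{\langle u,d\rangle+1}}{1-p},
\end{equation}
and its fixed part is $TX^{d\geq0}$. Weights of a virtual representation are always counted with signed multiplicities.

\section{\textbf{The abelian vertex function}}

This section is purely algebraic.

\subsection{The algebra $A$ and the window}
Let $\Omega$ be the following list of monomials $u$, each with a scalar $c_u$:
\begin{itemize}
\item the weights $u$ of $M$, with $c_u=-q^{-1/2}$;
\item the monomials $u=qx^\alpha$ for the positive roots $\alpha$ of $G$, with $c_u=q$.
\end{itemize}
For $d\in\mbb{Z}^\ell$, with $u$ running over $\Omega$, put
\[
b_d=\prod_{\langle u,d\rangle>0}(1-c_u^{-2}u)\prod_{\langle u,d\rangle<0}(1-u),\qquad\sigma(d)=\sum_u\max(\langle u,d\rangle,0).
\]
Comparing factors, we see that
\begin{equation}\label{b-euler}
b_d=\eu(R^{d<0})\,\eu(q^{-1}\mf{g}^{d>0})\qquad\text{up to a unit of }\mc{P}.
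\end{equation}
Let $\mc{I}\subset\mc{P}$ be the ideal generated by the $b_\lambda$ with $\lambda$ negative, and set $A=\mc{P}/\mc{I}$.

For an exponent $m\in\mbb{Z}^\ell$ define
\[
\eta_d(m)=m\cdot d+\theta(d)-\sigma(d),\qquad\eta(m)=\max_\lambda\eta_\lambda(m).
\]
By \eqref{layers}, both $\sigma(d)$ and $\eta_d(m)$ are additive over the layers of $d$. By \eqref{generic}, $\eta$ takes values in a finite union of cosets of $\mbb{Z}$ and is never zero. The \textbf{window} is the set of $m$ with $\eta(m)<0$. It is finite, since the cocharacters $\pm1_{\{a\}}$ bound the coordinates of $m$.

\begin{lem}\label{reduction}
Suppose that $\eta(m)=\eta_\lambda(m)>0$, and put $m'=m-\sum_{\langle u,\lambda\rangle=1}\bar u$. Then $x^m$ occurs in both $x^{m'}b_\lambda$ and $x^{m'}b_{-\lambda}$, and every other monomial $x^{m''}$ in them satisfies $\eta(m'')<\eta(m)$.
\end{lem}
\begin{proof}
Expand either product. We get $x^m$ by taking the $u$-term from the factors with $\langle u,\lambda\rangle=1$ and the constant term from the others. Any other choice differs from this one on a nonempty set $\Omega'$ of factors, and gives
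\[
m''=m-\sum_{u\in\Omega'}\langle u,\lambda\rangle\,\bar u.
\]
Thus $\eta_\lambda(m'')=\eta(m)-|\Omega'|<\eta(m)$.

For $\lambda'\neq\lambda$, let $\nu$ be the number of $u\in\Omega$ with $\langle u,\lambda\rangle\langle u,\lambda'\rangle=-1$. Then $\sigma(\lambda+\lambda')=\sigma(\lambda)+\sigma(\lambda')-\nu$, so
\[
\eta_{\lambda'}(m'')\leq\eta_{\lambda'}(m)+\nu=\eta_{\lambda+\lambda'}(m)-\eta(m).
\]
The cocharacter $\lambda+\lambda'$ has at most two layers. If it has two, their degrees differ, so by \eqref{generic} they cannot both attain the maximum $\eta(m)$. As $\eta(m)>0$, in every case $\eta_{\lambda+\lambda'}(m)<2\eta(m)$. Hence $\eta_{\lambda'}(m'')<\eta(m)$.
\end{proof}

One of $b_{\pm\lambda}$ lies in $\mc{I}$. By induction on $\eta$, the window monomials therefore span $A$, and $A$ is finite-dimensional.

\subsection{The hypergeometric series}
Write $(y)_n=\prod_{k=0}^{n-1}(1-yp^k)$ for $n\geq0$, and $(y)_n=\prod_{k=n}^{-1}(1-yp^k)^{-1}$ for $n<0$. Put
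\[
\gamma_n(u,c)=c^n\frac{(c^{-2}u)_n}{(pu)_n},\qquad\Gamma_d=\prod_{u\in\Omega}\gamma_{\langle u,d\rangle}(u,c_u).
\]
These functions satisfy
\begin{equation}\label{cocycle}
\gamma_{n+k}(u,c)=\gamma_n(u,c)\,\gamma_k(up^n,c).
\end{equation}
The denominator of $\Gamma_d$ is a product of factors $1-yp^k$, with $y$ a monomial and $k\neq0$. They are invertible in $A(p)=A\otimes\mbb{F}(p)$, so $\Gamma_d$ defines an element of $A(p)$. The numerator is divisible by $b_d$, and hence by $b_\lambda$ for each layer $\lambda$ of $d$. So $\Gamma_d=0$ in $A(p)$ unless all layers of $d$ are positive, and we can define
\[
V(f)=\sum_{d\in\mbb{Z}^\ell}z^d\,\Gamma_d\,f(xp^d)\in A(p)[[z]],\qquad f\in\mc{P}[p^{\pm1}].
\]

\begin{lem}\label{series}
\begin{enumerate}
\item If $m$ is in the window, then $V(x^m)-x^m$ is small.
\item For all $\lambda$ and $g\in\mc{P}[p^{\pm1}]$, with $c^\lambda=\prod_uc_u^{\langle u,\lambda\rangle}$, we have
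\begin{equation}\label{contiguity}
V(g\,b_{-\lambda})=c^\lambda z^\lambda\,V\big(g(xp^\lambda)\,b_\lambda\big).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(1) Expand the denominators in geometric series. This shows that $\gamma_n$ is $O(p^{\max(-n,0)})$ at $0$ and $O(p^{-\max(n,0)})$ at $\infty$. So the $d$-th term of $V(x^m)$ is
\[
O(p^{m\cdot d+\sigma(-d)})\text{ at }0,\qquad O(p^{m\cdot d-\sigma(d)})\text{ at }\infty.
\]
Both exponents are additive over the layers of $d$, which we may assume to be positive. For positive $\lambda$, the inequalities $\eta_{\pm\lambda}(m)<0$ and $0<\theta(\lambda)<1$ give
\[
m\cdot\lambda+\sigma(-\lambda)\geq0,\qquad m\cdot\lambda-\sigma(\lambda)<0,
\]
since the left sides are integers. Thus each term with $d\neq0$ is small.

(2) By definition $\Gamma_\lambda=c^\lambda b_\lambda(x)/b_{-\lambda}(xp^\lambda)$. So \eqref{cocycle} gives
\[
\Gamma_{d+\lambda}\,b_{-\lambda}(xp^{d+\lambda})=c^\lambda\,\Gamma_d\,b_\lambda(xp^d).
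\]
All denominators here are invertible in $A(p)$, so the identity holds there. Multiply it by $z^{d+\lambda}g(xp^{d+\lambda})$ and sum over $d$.
\end{proof}

\subsection{Rationality in the abelian case}
Choose window monomials which form a basis of $A$, and define $\Phi\in\End(A)(p)[[z]]$ by $\Phi\,x^m=V(x^m)$ on this basis. Then $\Phi-1$ is small. Put
\[
\widehat V(f)=\Phi^{-1}V(f).
\]
The relation \eqref{contiguity} holds for $\widehat V$ as well.

\begin{prop}\label{abelian}
Let $f\in\mc{P}[p^{\pm1}]$.
\begin{enumerate}
\item $\widehat V(f)\in A[p^{\pm1}][[z]]$.
\item $\widehat V(x^m)=x^m$ for every $m$ in the window.
\item There is a product $D$ of factors \eqref{poles} with $D\,\widehat V(f)\in A[p^{\pm1},z^{\pm1}]$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Write $f=f_0+\sum_{\lambda\text{ positive}}g_\lambda b_{-\lambda}$, where $f_0$ is a combination of the basis monomials. By \eqref{contiguity},
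\[
\widehat V(f)=f_0+\sum_{\lambda\text{ positive}}c^\lambda z^\lambda\,\widehat V\big(g_\lambda(xp^\lambda)\,b_\lambda\big).
\]
Induction on $\bm\theta\cdot\mbf{d}$, for all $f$ at once, shows that the coefficient of $z^{\mbf{d}}$ lies in $A[p^{\pm1}]$.

(2) The difference $\widehat V(x^m)-x^m$ is small by Lemma \ref{series}(1). Its coefficients are Laurent polynomials, so it vanishes.

(3) We may take $f=x^m$ and argue by induction on $\eta(m)$. The window is covered by (2). Outside it, apply \eqref{contiguity} with $g=x^{m'}$, where $\lambda$ and $m'$ are as in Lemma \ref{reduction}. The coefficient of $x^m$ in $x^{m'}b_\lambda$ is $\prod_{\langle u,\lambda\rangle=1}c_u^{-2}$ times its coefficient in $x^{m'}b_{-\lambda}$. Collecting these two terms, we find
\[
\Big(1-p^kz^\lambda\prod_{\langle u,\lambda\rangle\neq0}c_u^{-1}\Big)\widehat V(x^m)\in\sum_{\eta(m'')<\eta(m)}\mbb{F}[p^{\pm1},z^{\pm1}]\,\widehat V(x^{m''}).
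\]
Here $k=m'\cdot\lambda=\eta(m)-\theta(\lambda)$ is an integer greater than $-\frac12$, so $k\geq0$.

It remains to identify the factor on the left. Let $\deg\lambda=\pm\beta$ with $\beta\geq0$. The product over $u$ equals $(-q^{1/2})^N$, where
\[
N=\dim M^{\lambda\neq0}-\dim\mf{g}^{\lambda\neq0}=\beta\cdot(\mbf{w}-C(\mbf{v}-\beta)).
\]
So the factor is one of \eqref{poles}.
\end{proof}

\section{\textbf{Abelianisation of the bare vertex}}

\subsection{The embedding of $K$ in $A$}
Let $K(Z)$ be the Grothendieck group of $G\times T$-equivariant coherent sheaves on $Z$, with scalars extended to $\mbb{F}$. Restriction $K(Z)\to K$ is surjective, and direct image to $R$ gives a map $s:K(Z)\to\mc{P}^{\mf{S}}$. Put $\delta=\prod_{\alpha>0}(1-x^\alpha)$.

\begin{prop}\label{embedding}
A class $\mc{F}\in K(Z)$ restricts to zero on $X$ if and only if $\delta\,s(\mc{F})\in\mc{I}$. Hence $\iota(\mc{F}|_X)=\delta\,s(\mc{F})$ defines an injective $\mc{P}^{\mf{S}}$-linear map $\iota:K\to A$.
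\end{prop}
\begin{proof}
Suppose that $\delta\,s(\mc{F})=\sum_{\lambda\text{ negative}}g_\lambda b_\lambda$. Divide by $\delta$ and average over $\mf{S}$, which leaves $s(\mc{F})$ unchanged. In the $\lambda$-th term, averaging first over $\mf{S}_\lambda$ removes the poles along the roots orthogonal to $\lambda$. Since $\eu(R^{\lambda<0})$ divides $b_\lambda$, the full average has the form $\Ind_\lambda(g)$. This class is supported on the unstable locus of $R$. So $s(\mc{F})$ vanishes on $Y$, and
\[
\chi(X,g_j\,\mc{F}|_X)=\chi(Y,g_j\,s(\mc{F}))=0
\]
for the classes $g_j$ of Lemma \ref{diagonal}. That lemma gives $\mc{F}|_X=0$.

For the converse, let $\lambda$ be negative. Let $Z_\lambda\subset Z$ be the open set where all subrepresentations satisfy $\theta(U)\geq\theta(\lambda)$, and let $S_\lambda\subset Z_\lambda$ be the closed subset where equality is attained. The $S_\lambda$ stratify $Z\setminus Z^s$. We add them to $Z^s$ one at a time, in decreasing order of $\theta(\lambda)$. By the localisation sequence, it suffices to show that every class on $Z_\lambda$ which comes from $S_\lambda$ extends to some $\mc{H}\in K(Z)$ with $\delta\,s(\mc{H})\in\mc{I}$.

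Let $r\in S_\lambda$, and let $U\subset r$ minimise $\theta$. If $U'$ is another minimiser, then so are $U\cap U'$ and $U+U'$, because their values add up to $2\theta(U)$. By \eqref{generic} these two have the same dimension, so $U'=U$. Moreover,
\begin{equation}\label{hom}
\Hom(U,r/U)=0.
\end{equation}
Indeed, a homomorphism with kernel $U'$ and image $U''/U$ gives $\theta(U')+\theta(U'')=2\theta(U)$, and so $U'=U''=U$.

Put $N_\lambda=Z_\lambda\cap R^{\lambda\geq0}$. The fibre of the proper map $G\times_{P_\lambda}N_\lambda\to Z_\lambda$ over $r$ is the single point $U$, with tangent space \eqref{hom}. So this map is a closed embedding with image $S_\lambda$, and classes on $S_\lambda$ are the same as $P_\lambda\times T$-equivariant classes on $N_\lambda$.

The weights of $\lambda$ on $R$ and $\mf{g}$ are $0$ and $\pm1$. Split $r\in R^{\lambda\geq0}$ by weight as $r_0+r_1$. Then $r_0=U\oplus r/U$ and
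\[
\mu(r)=\mu(r_0)+d\mu_{r_0}(r_1),\qquad d\mu_{r_0}:R^{\lambda>0}\to q^{-1}\mf{g}^{\lambda>0}.
\]
If $\mu(r)=0$, then $r\in Z_\lambda$ exactly when $\theta\geq\theta(\lambda)$ on subrepresentations of $U$ and $\theta\geq0$ on those of $r/U$. This is an open condition on $r_0$. When it holds, $d\mu_{r_0}$ is onto, since the kernel of its transpose is \eqref{hom}. Thus $N_\lambda$ is a vector bundle over an open subset of $B=Z\cap R^{\lambda=0}$. By reduction to the Levi subgroup and the Thom isomorphism \cite[\S\S5.2, 5.4]{CG97}, any class on $N_\lambda$ is the pullback of a class $\mc{G}$ on $B$.

Pull $\mc{G}$ back to $B\times R^{\lambda>0}$ and tensor it with the Koszul complex of $d\mu_{r_0}(r_1)$. This extends the given class from $N_\lambda$ to $Z\cap R^{\lambda\geq0}$, and the direct image of the extension in $R^{\lambda\geq0}$ is a multiple of $\eu(q^{-1}\mf{g}^{\lambda>0})$. Let $\mc{H}$ be its direct image along $G\times_{P_\lambda}(Z\cap R^{\lambda\geq0})\to Z$. The denominators in \eqref{induction} divide $\delta$. So, by \eqref{b-euler}, $\delta\,s(\mc{H})$ is a sum of multiples of the $b_{\varsigma\lambda}$ with $\varsigma\in\mf{S}$, and it lies in $\mc{I}$.
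\end{proof}

\subsection{The image of the bare vertex}
Put $\varphi(y)=(1-y)(1-qy)(1-q/y)$ and
\[
\Delta=\delta\,\eu(q^{-1}\mf{g})=(1-q)^\ell\prod_{\alpha>0}\varphi(x^\alpha).
\]

\begin{prop}\label{bare}
For $\tau\in\mc{P}^{\mf{S}}$ we have $\iota\,\Ver^{(\tau)}=\mc{K}_X^{1/2}\,V(\tau\Delta)$.
\end{prop}
\begin{proof}
We compute the contribution of $F_d$ using (Q3). Let $u$ be a weight of $T^{1/2}$ and $n=\langle u,d\rangle$. By \eqref{Tvir}, the pair $u,q^{-1}u^{-1}$ contributes $u^{-2n}q^{1-n}p^{-n^2}$ to $\mc{K}_{vir}$. It contributes $p^{-n}$ to the ratio of determinants. So the square root in $\hat{\mc{O}}_{vir}$ is $\mc{K}_X^{1/2}\kappa_d$, where
\[
\kappa_d=\prod_{u\in T^{1/2}}u^{-n}q^{-n/2}p^{-n(n+1)/2}.
\]
We omit the scalar $\mc{K}_X^{1/2}$ from now on.

The Koszul complex in (Q3) is defined on all of $R^{d\geq0}$ and is supported on $Z$. Hence the contribution of $F_d$ is the restriction to $X$ of a class $\mc{F}_d$ on $Z$ with
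\[
s(\mc{F}_d)=\Ind_d\Big(\tau(xp^d)\,\kappa_d\,\frac{\eu(q^{-1}\mf{g}^{d\geq0})}{\eu(T_{vir}-TX^{d\geq0})}\Big).
\]
This is to be read after multiplying by a symmetric product of factors $1-yp^k$, $k\neq0$, which clears the denominator. Such a product commutes with $\iota$ and is invertible in $K(p)$ and $A(p)$, so we suppress it.

By \eqref{induction}, $s(\mc{F}_d)$ is the sum over the orbit $\mf{S}d$ of terms of the form
\[
\tau(xp^d)\,\frac{\eu(q^{-1}\mf{g})\,\kappa_d}{\eu(T_{vir}-TX)}=\tau(xp^d)\,\eu(q^{-1}\mf{g})\prod_{u\in M-\mf{g}}\gamma_{\langle u,d\rangle}(u,-q^{-1/2}).
\]
The equality follows from \eqref{Tvir}, one pair $u,q^{-1}u^{-1}$ at a time. The weights of $M$ give the corresponding factors of $\Gamma_d$. For each pair of opposite roots $y^{\pm1}$ we use the identity
\[
\frac{\varphi(y)}{\gamma_n(y,-q^{-1/2})\,\gamma_{-n}(y^{-1},-q^{-1/2})}=\gamma_n(qy,q)\,\varphi(yp^n).
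\]
For $n=1$ both sides equal $(q-y)(1-py)(1-q/(py))$, and \eqref{cocycle} then gives it for all $n\in\mbb{Z}$. Therefore
\[
\iota(\mc{F}_d|_X)=\delta\,s(\mc{F}_d)=\sum_{d'\in\mf{S}d}\Gamma_{d'}\cdot(\tau\Delta)(xp^{d'}).
\]
This holds for every orbit, including those for which $F_d$ is empty. Multiply by $z^d$ and sum over the orbits.
\end{proof}

\section{\textbf{Rationality of the capped vertex function}}

\subsection{The main theorem}

\begin{thm}\label{main}
For any quiver, any generic $\bm\theta$ and any $\tau\in\mc{P}^{\mf{S}}$,
\begin{equation}\label{formula}
\iota\,\Capv^{(\tau)}=\mc{K}_X^{1/2}\,\widehat V(\tau\Delta).
\end{equation}
Consequently $D\,\Capv^{(\tau)}\in K[p^{\pm1},z^{\pm1}]$ for some product $D$ of factors \eqref{poles}, and $\Capv^{(\tau)}$ is the expansion of a rational function of $z$.
\end{thm}
\begin{proof}
Put $\Upsilon=\Phi^{-1}\iota\,\Psi^{-1}$. Since $\Phi-1$ and $\Psi-1$ are small, so is $\Upsilon-\iota$. By (Q2) and Proposition \ref{bare},
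\begin{equation}\label{compare}
\Upsilon\,\Capv^{(\tau)}=\Phi^{-1}\iota\,\Ver^{(\tau)}=\mc{K}_X^{1/2}\,\widehat V(\tau\Delta).
\end{equation}
By Lemma \ref{diagonal}, there are descendents $\tau_j$ which restrict to a basis of $K$. By (Q1), the series $\Capv^{(\tau_j)}=\tau_j\mc{K}_X^{1/2}+O(z)$ form a basis of $K[p^{\pm1}][[z]]$ over $\mbb{F}[p^{\pm1}][[z]]$. By \eqref{compare} and Proposition \ref{abelian}(1), $\Upsilon$ maps this basis into $A[p^{\pm1}][[z]]$.

So the coefficients of $\Upsilon-\iota$ are small Laurent polynomials, and $\Upsilon=\iota$. This proves \eqref{formula}. The rest follows from Proposition \ref{abelian}(3), since $\iota$ is injective and depends on neither $z$ nor $p$.
\end{proof}

\textbf{Remark.} The proof is an algorithm: reduce $\tau\Delta$ to the window using \eqref{contiguity}. For example, let $X=T^*\mbb{P}^1$, with $\theta>0$ and $M=x/a_1+x/a_2$. Then $\Delta=1-q$ and the window is $\{0,1\}$, so $\Capv^{(1)}$ and $\Capv^{(x)}$ do not depend on $z$. One application of \eqref{contiguity} gives
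\[
\Capv^{(x^2)}=\mc{K}_X^{1/2}\,\frac{(a_1+a_2)(1-z)\,x-a_1a_2(1-z/q)}{1-qz}.
\]

\subsection{Quantum difference operators}
For $\mc{L}=\prod_i(\det\mc{V}_i)^{n_i}$ write $zp^{\mc{L}}=(z_ip^{n_i})_{i\in I}$. The quantum difference operator is determined by
\[
\Psi(zp^{-\mc{L}})\,\mc{L}=\mbf{M}_{\mc{L}}(z)\,\Psi(z).
\]
Placing the relative point of the capping operator at $p_1$, as in \cite{Z24}, replaces $p$ by $p^{-1}$ in this equation.

\begin{prop}\label{qde}
The operator $\mbf{M}_{\mc{L}}(z)$ is rational in $z$.
\end{prop}
\begin{proof}
By (Q3), $\Ver^{(\tau\mc{L})}(z)=\mc{L}\,\Ver^{(\tau)}(zp^{\mc{L}})$. Together with (Q2) this gives
\[
\mbf{M}_{\mc{L}}(z)\,\Capv^{(\tau)}(z)=\Capv^{(\tau\mc{L})}(zp^{-\mc{L}}).
\]
Let $\tau$ run over the $\tau_j$ above. By Theorem \ref{main}, $\mbf{M}_{\mc{L}}(z)$ maps a basis of rational vectors to rational vectors.
\end{proof}

\end{document}
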